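# The capacity of noncoherent SIMO Rayleigh fading channels with arbitrary correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity of every noncoherent Rayleigh fading channel with one transmit antenna and $R$ receive antennas to within $O(R)$ nats per symbol. The gap is uniform in the SNR, the block length and the space–time correlation. For block fading with an arbitrary covariance matrix, we deduce the high-SNR expansion up to $O(1)$, with explicit coefficients of $\log\rho$ and $\log\log\rho$. We also determine the pre-log for every stationary Rayleigh fading process. For i.i.d. antennas it is $\min\{1,R\alpha\}$, where $\alpha$ is the measure of the set on which the spectral density vanishes.

## 1. Introduction

Consider the channel
$$Y_t=X_tH_t+W_t\in\mathbb C^R,\qquad t\in[n]=\{1,\dots,n\}.$$
The inputs $X_t$ are complex scalars. The fading $H=(H_1,\dots,H_n)\sim\mathcal{CN}(0,K)$, the noise $W\sim\mathcal{CN}(0,I_{nR})$ and the input are independent. Both terminals know $K$, and neither knows $H$.

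Let $C_n(\rho)$ be the supremum of $I(X;Y)$ under either the average constraint $\mathbb E\|X\|^2\le n\rho$ or the peak constraint $|X_t|^2\le\rho$. All our results hold for both. Logarithms are natural unless marked otherwise.

### 1.1 Previous results

**Block fading.** With independent blocks of length $T$, the capacity is $C_T(\rho)/T$. The pre-log $\chi$ is the limit of capacity divided by $\log\rho$. In the model of Liang and Veeravalli [2], the antennas are i.i.d. with covariance $PP^*$, where $P\in\mathbb C^{T\times Q}$ has rank $Q$ and no zero row. They proved $\chi=1-Q/T$ for $R=1$.

Morgenshtern, Durisi and Bölcskei [1] proved $C_T(\rho)\ge(T-1)\log\rho+O(1)$ when $R=Q$ and $P$ has $Q+1$ rows any $Q$ of which are independent. The best subsequent result for this model is
$$\chi=\min\{1-1/T,\ R(1-Q/T)\}.\tag{1}$$
It requires *Property (A)*: there are $\min\{\lceil (QR-1)/(R-1)\rceil,T\}$ rows of $P$ any $Q$ of which are independent. Achievability is due to Riegler et al. [3] and Morgenshtern et al. [4]. The converse is due to Yang et al. [5], who expected it to be loose without Property (A).

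For generic antenna-dependent covariances, the MIMO theorem of Koliander et al. [6] gives $\chi=1-1/T$ when $R\ge (T-1)/(T-Q)$.

Expansions up to $O(1)$ are known for $Q=T$ [7, 8], and under Property (A) when the first term in (1) is the minimum [3, 5]. In the other regime, the converse in [5] leaves a gap of order $\log\log\rho$.

**Stationary fading.** For $R=1$ and a peak constraint, Lapidoth [9] proved that the pre-log is the measure of the zero set of the spectral density. As noted in [1, 4], the SIMO bounds in [10] do not decide whether additional receive antennas can increase it. I know of no later resolution.

### 1.2 New results

For $z\in\mathbb C^n$ and $v=(v_t)\in(\mathbb C^R)^n$, write $z\circ v=(z_tv_t)_t$. Let $D(v)$ be the $nR\times n$ matrix with $D(v)z=z\circ v$. For $b\in(0,\infty)^n$ define
$$\Lambda_b=\operatorname{diag}(b_t^{-1}I_R),\qquad \Sigma_b=K+\Lambda_b,$$
$$J(b)=\mathbb E\log\det\big(I_n+D(H)^*\Sigma_b^{-1}D(H)\big).$$
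Let $\mathcal B_\rho$ be the set of $b\in\{1,2,4,\dots\}^n$ with all $b_t\le\rho$, and put
$$F(\rho)=\log\sum_{b\in\mathcal B_\rho}e^{J(b)}.$$

**Theorem 1 (constant gap).** There is an absolute constant $c$ such that, for all $n$, $R$, $\rho\ge1$ and all $K$ normalized by $\mathbb E\|H_t\|^2=1$ for every $t$,
$$|C_n(\rho)-F(\rho)|\le cRn.$$

For block fading, let $r(A)$ be the rank of the covariance of $(H_t)_{t\in A}$, and put $E=[T]$. Call $t$ *isolated* if $r(\{t\})+r(E\setminus\{t\})=r(E)$. We assume that no $H_t$ is identically zero, since such slots can be deleted.

**Theorem 2 (block fading).** For every $T$, $R$ and $K$,
$$C_T(\rho)=d\log\rho+\kappa\log\log\rho+O(1)\qquad(\rho\to\infty).$$
Here $\kappa$ is the number of isolated slots, and
$$d=T-r(E)+\min_{\mathcal P}\sum_{A\in\mathcal P}\big(r(A)-1\big),\tag{2}$$
where $\mathcal P$ ranges over the partitions of $E$ into nonempty sets.

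In the model of [1–5], $r(A)=R\operatorname{rk}(A)$, where $\operatorname{rk}(A)$ is the rank of the rows of $P$ indexed by $A$. The two terms in (1) come from the one-part partition and the partition into singletons.

Other partitions can give a smaller value. Take $R=2$, $Q=3$, $T=8$, and let the rows be four vectors in general position, each repeated twice. A part meeting one, two, or at least three of these directions costs $1$, $3$ or $5$ respectively. The minimum in (2) is therefore $4$. So $\chi=3/4$, whereas the right side of (1) is $7/8$.

Theorem 2 also gives the exact hypothesis for the theorem of [1].

**Corollary.** In the model of [1] with $R\ge Q$, we have $\chi=1-1/T$ if and only if the rows of $P$ cannot be split into two nonempty sets whose ranks add up to $Q$.

Now let $(H_t)_{t\in\mathbb Z}$ be a stationary circularly symmetric Gaussian process in $\mathbb C^R$, with
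$$\mathbb E H_tH_s^*=\int_0^1e^{2\pi if(t-s)}\,d\mu(f).$$
Let $S(f)$ be the density of the absolutely continuous part of the matrix measure $\mu$. As usual, capacity is defined as $C(\rho)=\lim_n C_n(\rho)/n$. The next theorem holds with either $\liminf_n$ or $\limsup_n$ in this definition.

**Theorem 3 (stationary fading).** For every such process,
$$\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}=\min\{1,\delta\},\qquad \delta=\operatorname{rank}\mathbb E[H_0H_0^*]-\int_0^1\operatorname{rank}S(f)\,df.$$

For i.i.d. antennas whose spectral density vanishes on a set of measure $\alpha$, the pre-log is thus $\min\{1,R\alpha\}$. Whenever $\alpha>0$, finitely many receive antennas recover the full coherent pre-log. In particular, the formula announced in [11], which gives $\alpha$ for one transmit antenna, $\alpha\ge1/2$ and every $R$, cannot hold in general.

The results concern one transmit antenna only, and the bounded term in Theorem 2 is not identified.

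**Borrowed ideas.** The substitution $z_t=1/x_t$ comes from [1], and the converse uses the duality bound of [7]. Lemma 3 is a form of Lovász's theorem on Dilworth truncation [12]; see also [13]. We prove it using the first-order perturbation of a matrix of maximal rank, an argument going back to Flanders [14]. Section 5 adapts that proof to infinite sequences, using Murray–von Neumann dimension and the mass-transport principle.

## 2. Proof of Theorem 1

### 2.1 Inputs with fixed amplitude levels

Fix $b\in\{1,2,4,\dots\}^n$ and write $\Lambda=\Lambda_b$, $\Sigma=\Sigma_b$. Put
$$\Phi(v)=\log\det\big(I+D(v)^*\Sigma^{-1}D(v)\big).$$
Dividing $Y_t$ by $\sqrt{b_t}$ gives the equivalent output
$$\bar Y=a\circ H+N,\qquad a_t=X_t/\sqrt{b_t},\qquad N\sim\mathcal{CN}(0,\Lambda).$$

We use three elementary estimates.

* $\Phi(v+v')\le\Phi(v)+\Phi(v')+n\log2$. This follows from $(A+B)^*(A+B)\preceq2A^*A+2B^*B$ and from $\det(I+G+G')\le\det(I+G)\det(I+G')$ for $G,G'\succeq0$.
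* $\mathbb E\Phi(\pm N)\le\mathbb E\operatorname{tr}D(N)^*\Lambda^{-1}D(N)=Rn$.
* If all $|a_t|\le1$, then $\Phi(a\circ v)\le\Phi(v)$. If also all $|a_t|^2\ge1/2$, then $\Phi(a\circ v)\ge\Phi(v)-n\log2$. Both follow from $D(a\circ v)=D(v)\operatorname{diag}(a)$ and $\det(I+AB)=\det(I+BA)$.

For fixed $a$ they give
$$\mathbb E\Phi(\bar Y)\le J(b)+3Rn\quad\text{if all }|a_t|\le1,\tag{3}$$
$$\mathbb E\Phi(\bar Y)\ge J(b)-3Rn\quad\text{if all }|a_t|^2\in[1/2,1].\tag{4}$$

**Lemma 1.** Let the $Z_t$ be i.i.d. uniform on $\{z\in\mathbb C:1\le|z|^2\le2\}$, and let $X_t=\sqrt{b_t}/Z_t$. Then $I(X;Y)\ge J(b)-7Rn$.

*Proof.* The differential entropy of $Z$ is $n\log\pi$. For each $y$,
$$q(z\mid y)=\pi^{-n}\exp\big(\Phi(y)-\|z\|^2-(z\circ y)^*\Sigma^{-1}(z\circ y)\big)$$
is a Gaussian probability density in $z$. Nonnegativity of relative entropy gives
$$I(Z;\bar Y)\ge n\log\pi+\mathbb E\log q(Z\mid\bar Y)=\mathbb E\Phi(\bar Y)-\mathbb E\|Z\|^2-\mathbb E(Z\circ\bar Y)^*\Sigma^{-1}(Z\circ\bar Y).$$
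The vector $Z\circ\bar Y=H+Z\circ N$ has covariance at most $2\Sigma$, so the last expectation is at most $2Rn$. Now use $\|Z\|^2\le2n$ and (4). ∎

The *level* of an input $x$ is the coordinatewise smallest $b\in\{1,2,4,\dots\}^n$ with $|x_t|^2\le b_t$ for all $t$.

**Lemma 2.** If $X$ is supported on inputs of level $b$, then $I(X;Y)\le J(b)+25Rn$.

*Proof.* Let $p_\Sigma$ be the density of $\mathcal{CN}(0,\Sigma)$. Define the probability density
$$q(y)=\pi^{-n}\int_{\mathbb C^n} e^{-\|z\|^2}\prod_t|z_t|^{2R}\,p_\Sigma(z\circ y)\,dz.$$
We claim that, for every $m\in\mathbb C^n$,
$$q(y)\ge e^{-\|m\|^2-\Phi(y)}\prod_t|m_t|^{2R}\,p_\Sigma(m\circ y).\tag{5}$$
Put $G=I+D(y)^*\Sigma^{-1}D(y)$ and substitute $z=m+\xi$. This gives
$$q(y)=e^{-\|m\|^2-\Phi(y)}\,p_\Sigma(m\circ y)\,\mathbb E|\varphi(\xi)|^2,$$
where $\xi\sim\mathcal{CN}(0,G^{-1})$ and $\varphi(\xi)=e^{-m^*G\xi}\prod_t(m_t+\xi_t)^R$. The function $\varphi$ is entire and $\xi$ is circularly symmetric, so $\mathbb E\varphi(\xi)=\varphi(0)$. Hence $\mathbb E|\varphi(\xi)|^2\ge|\varphi(0)|^2$, which proves (5).

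Fix $x$ of level $b$. Set $m_t=1/a_t$ if $b_t\ge2$, and $m_t=1$ if $b_t=1$. Then $1\le|m_t|^2\le2$. Let $\Sigma'$ be the covariance of $m\circ\bar Y$ given $x$. By (5) and (3),
$$\mathrm{KL}(P_{\bar Y|x}\,\|\,q)\le\mathrm{KL}\big(\mathcal{CN}(0,\Sigma')\,\|\,\mathcal{CN}(0,\Sigma)\big)+2n+J(b)+3Rn.$$

Write $m\circ\bar Y=H+U+m\circ N$, where $U_t=(m_ta_t-1)H_t$. Let $\Theta$ be the covariance of $U$. Since $U_t=0$ unless $b_t=1$, we have $\operatorname{tr}(\Lambda^{-1}\Theta)\le4n$. Moreover,
$$\Lambda\preceq\Sigma'\preceq2\Sigma+2\Theta,\qquad \Lambda\preceq\Sigma\preceq2\Sigma'+2\Theta.$$
The Gaussian divergence is at most its symmetrization, and hence at most
$$\operatorname{tr}(\Sigma^{-1}\Sigma')+\operatorname{tr}(\Sigma'^{-1}\Sigma)\le4Rn+16n.$$
The duality bound $I(X;\bar Y)\le\mathbb E\,\mathrm{KL}(P_{\bar Y|X}\|q)$ finishes the proof. ∎

### 2.2 Combining the levels

The function $J$ is nondecreasing in each coordinate. For $b\ge b'$ coordinatewise, we also have
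$$J(b)\le J(b')+R\sum_t\log(b_t/b'_t).\tag{6}$$
Indeed,
$$J(b)=\mathbb E\log\det\big(\Sigma_b+D(H)D(H)^*\big)-\log\det\big(I+K^{1/2}\Lambda_b^{-1}K^{1/2}\big)+R\sum_t\log b_t,$$
where the first determinant is nonincreasing in $b$ and the second is nondecreasing.

Write $\operatorname{Ent}$ for discrete entropy. Every integer random variable $k$ satisfies
$$\operatorname{Ent}(k)\le\mathbb E|k|+1,\tag{7}$$
by comparison with the distribution proportional to $e^{-|k|}$. From now on, $\rho'$ denotes the largest power of two not exceeding $\rho$.

**Converse, under the average constraint.** Let $b$ be the level of $X$. Put $b'_t=\min\{b_t,\rho'\}$ and $k_t=\log_2(b_t/b'_t)$. Since $b_t\le1+2|X_t|^2$,
$$\mathbb E\sum_tk_t\le\mathbb E\sum_tb_t/\rho'\le6n.$$
Lemma 2, (6) and (7) give
$$I(X;Y)\le\operatorname{Ent}(b)+I(X;Y\mid b)\le\operatorname{Ent}(b')+\mathbb EJ(b')+O(Rn).$$
By Jensen's inequality, $\operatorname{Ent}(b')+\mathbb EJ(b')\le F(\rho)$.

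**Achievability, under the peak constraint.** Draw $b\in\mathcal B_\rho$ with probability $e^{J(b)-F(\rho)}$, and then draw $X$ as in Lemma 1. Almost surely $X$ determines $b$, so
$$I(X;Y)=\operatorname{Ent}(b)-\operatorname{Ent}(b\mid Y)+I(X;Y\mid b)\ge F(\rho)-7Rn-\operatorname{Ent}(b\mid Y).$$
For each $t$ choose an antenna $j$ with $\mathbb E|H_{t,j}|^2\ge1/R$. Given $X$, the variable $Y_{t,j}$ is complex Gaussian with variance in $[b_t/(2R),2b_t]$. The integer $\log_2b_t-\lfloor\log_2|Y_{t,j}|^2\rfloor$ therefore has mean absolute value at most $\log_2R+O(1)$. By (7), $\operatorname{Ent}(b\mid Y)=O(Rn)$.

All implied constants are absolute, and the peak constraint implies the average constraint. This proves Theorem 1. ∎

## 3. A rank formula

Let $L=\operatorname{ran}K$, and let $\Pi$ be the orthogonal projection onto $L^\perp$. For nonempty $A\subseteq E$, let $L_A$ be the restriction of $L$ to the slots in $A$. Thus $\dim L_A=r(A)$.

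The space $L_A^\perp$ consists of the *relations* on $A$: the vectors $\omega$ with $\sum_{t\in A}\omega_t^*H_t=0$ almost surely. We identify them with the elements of $L^\perp$ supported in $A$. Put
$$\nu(A)=\dim L_A^\perp=R|A|-r(A),\qquad g(A)=\nu(A)-|A|+1.$$

For $h\in L$, consider the map $\mathbb C^A\to L_A^\perp$ that sends $z$ to the projection of $z\circ h_A$. Its kernel and the orthogonal complement of its range are
$$\mathcal Z_A(h)=\{z:z\circ h_A\in L_A\},\qquad \Omega_A(h)=\{\omega\in L_A^\perp:\omega_t^*h_t=0\text{ for all }t\in A\}.$$
Constant vectors belong to $\mathcal Z_A(h)$, so
$$\dim\Omega_A(h)=\nu(A)-|A|+\dim\mathcal Z_A(h)\ge g(A).\tag{8}$$
Call $h$ *generic* if each of these maps attains its maximal rank over $L$ at $h$. The nongeneric vectors lie in a proper algebraic subset of $L$, so $H$ is generic almost surely.

**Lemma 3.** For generic $h$,
$$\dim\Omega_E(h)=\max_{\mathcal P}\sum_{A\in\mathcal P}g(A).$$
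Consequently $\Pi D(H)$ almost surely has the rank $d$ given in (2).

*Proof.* For every partition, $\bigoplus_{A\in\mathcal P}\Omega_A(h)\subseteq\Omega_E(h)$. With (8), this proves "$\ge$".

For the reverse inequality, take $z\in\mathcal Z_E(h)$, $\omega\in\Omega_E(h)$ and $v\in L$. The rank is constant near $h$, so there are $\omega^\varepsilon\in\Omega_E(h+\varepsilon v)$ with $\omega^\varepsilon\to\omega$ as $\varepsilon\to0$. The vector $\omega^\varepsilon$ is orthogonal both to $z\circ h\in L$ and to $z\circ(h+\varepsilon v)$. It is therefore orthogonal to $z\circ v$, and in the limit so is $\omega$.

Since $v\in L$ was arbitrary, $\bar z\circ\omega\in L^\perp$. Hence $\bar z\circ\omega\in\Omega_E(h)$.

Declare $s\sim t$ if $z_s=z_t$ for all $z\in\mathcal Z_E(h)$. The indicator of each class is a polynomial in the vectors $\bar z$, so multiplication by it preserves $\Omega_E(h)$. Thus $\Omega_E(h)=\bigoplus_A\Omega_A(h)$, where $A$ runs over the classes.

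If there is only one class, then $\dim\mathcal Z_E(h)=1$ and $\dim\Omega_E(h)=g(E)$. Otherwise, apply induction on the number of slots to each class.

Finally, $\operatorname{rank}\Pi D(h)=\nu(E)-\dim\Omega_E(h)$, which equals (2). ∎

## 4. Proof of Theorem 2

Rescale each $H_t$ so that $\mathbb E\|H_t\|^2=1$. This preserves all ranks, and the original capacity lies between the new capacities at two constant multiples of $\rho$. By Theorem 1, it suffices to show
$$e^{F(\rho)}\asymp\rho^d(\log\rho)^\kappa.$$
Constants in this section may depend on $K$.

Let $E_t$ be the space of vectors in $(\mathbb C^R)^T$ supported on slot $t$. A slot $t$ is isolated exactly when $L=L_{\{t\}}\oplus L_{E\setminus\{t\}}$. Equivalently, the projection onto $E_t$ preserves $L$, that is, $\Pi D(h)e_t=0$ for all $h\in L$.

**Lower bound.** Let $b\in\mathcal B_\rho$ have $b_t=\rho'$ on all nonisolated slots. There are $(1+\log_2\rho')^\kappa$ such vectors.

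The coordinate projection onto the nonisolated slots commutes with $\Pi$. Let $\Pi'$ be their product. Then $\Pi'D(H)=\Pi D(H)$, and $\Sigma_b$ acts as $1/\rho'$ on the range of $\Pi'$. Hence $\Sigma_b^{-1}\succeq\rho'\Pi'$.

By Lemma 3, some $d\times d$ minor $M(h)$ of $\Pi D(h)$ is a nonzero polynomial on $L$; take $M=1$ if $d=0$. The Cauchy–Binet formula gives
$$J(b)\ge d\log\rho'+2\,\mathbb E\log|M(H)|.$$
The expectation is finite (compare [4, 6]). To see this, write $M(H)$ as a polynomial in independent standard complex Gaussians and factor it in one variable $\xi$. Jensen's formula gives $\mathbb E\log|\xi-a|\ge\mathbb E\log|\xi|>-\infty$ for every $a$. Induction on the number of variables handles the leading coefficient. Summing over $b$ proves the lower bound.

**Upper bound.** Fix $t$, and let $\Pi_t$ project onto $(L+E_t)^\perp$. Every $v\in(\mathbb C^R)^T$ can be written as
$$v=l+u+\Pi_tv,\qquad l\in L,\quad u\in E_t,\quad \|l\|\le C\|v\|,\quad\|u\|\le C\|\Pi v\|.$$
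Indeed, take $u\in E_t$ of least norm with $\Pi u=(\Pi-\Pi_t)v$.

Let $b\in\mathcal B_\rho$. We have $\Sigma_b^{-1}\preceq\Lambda_b^{-1}$, and $l^*\Sigma_b^{-1}l\le l^*K^+l$, where $K^+$ is the pseudoinverse. Therefore
$$v^*\Sigma_b^{-1}v\le C\big(\|v\|^2+b_t\|\Pi v\|^2+\rho\|\Pi_tv\|^2\big).$$

Put $d_t=\operatorname{rank}\Pi_tD(H)\le d$. On unit vectors, the quadratic form of $D(H)^*\Sigma_b^{-1}D(H)$ is thus bounded by

* $C\rho\|H\|^2$ everywhere;
* $Cb_t\|H\|^2$ on $\ker\Pi_tD(H)$, which has codimension $d_t$;
* $C\|H\|^2$ on $\ker\Pi D(H)$, which has codimension $d$.

By the Courant–Fischer theorem,
$$\det\big(I+D(H)^*\Sigma_b^{-1}D(H)\big)\le\rho^{d}(b_t/\rho)^{d-d_t}(1+C\|H\|^2)^T.$$
In particular, $e^{J(b)}\le C\rho^d$.

If $t$ is not isolated, then almost surely $e_t$ lies in $\ker\Pi_tD(H)$ but not in its subspace $\ker\Pi D(H)$. So $d_t\le d-1$, and $e^{J(b)}\le C\rho^d\,b_t/\rho$. Taking the best of these bounds gives
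$$e^{J(b)}\le C\rho^d\prod_{t\text{ nonisolated}}(b_t/\rho)^{1/T}.$$
Now sum over $\mathcal B_\rho$. Each nonisolated slot contributes a bounded geometric series, and each isolated slot contributes at most $1+\log_2\rho$. ∎

*Proof of the Corollary.* For a partition $\mathcal P$, put $e=\sum_{A\in\mathcal P}\operatorname{rk}(A)-Q\ge0$. By (2), $d=T-1$ exactly when $Re\ge|\mathcal P|-1$ for every $\mathcal P$. A split as in the statement violates this condition.

If there is no such split, then $e\ge1$ whenever $|\mathcal P|\ge2$. Each part has positive rank, so
$$|\mathcal P|-1\le Q+e-1\le Qe\le Re.\qquad∎$$

## 5. Proof of Theorem 3

The case $H=0$ is trivial. Otherwise, project each output onto the range of $\mathbb EH_0H_0^*$, which discards only independent noise, and rescale. We may then assume that $\mathbb EH_0H_0^*$ is nonsingular with trace one. Thus
$$\delta=\int_0^1\dim\ker S(f)\,df.$$

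Let $K_n$ be the covariance of $(H_1,\dots,H_n)$, and let $J_n(\rho)=J(\rho,\dots,\rho)$. Theorem 1 and the monotonicity of $J$ give
$$\frac{J_n(\rho/2)}n-cR\le\frac{C_n(\rho)}n\le\frac{J_n(\rho)}n+\log(1+\log_2\rho)+cR.\tag{9}$$

### 5.1 The converse

Jensen's inequality gives $J_n(\rho)\le n\log(1+\rho)$. It also gives
$$\begin{aligned}J_n(\rho)&=\mathbb E\log\det\big(I+\rho K_n+\rho D(H)D(H)^*\big)-\log\det(I+\rho K_n)\\&\le Rn\log(1+2\rho)-\log\det(I+\rho K_n).\end{aligned}$$
The matrix Szegő theorem [15], which allows a singular part in $\mu$, states that
$$\frac1n\log\det(I+\rho K_n)\longrightarrow\int_0^1\log\det(I+\rho S(f))\,df.$$
Divide by $\log\rho$ and apply Fatou's lemma. With (9), this shows $\limsup_{\rho\to\infty} C(\rho)/\log\rho\le\min\{1,\delta\}$.

For achievability, the constants in Theorem 2 are not uniform in the block length, and here $n\to\infty$ before $\rho\to\infty$. We therefore prove an analogue of Lemma 3 on the whole time axis.

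### 5.2 Dimension per unit time

Write $\ell^2=\ell^2(\mathbb Z;\mathbb C)$ and $\ell^2_R=\ell^2(\mathbb Z;\mathbb C^R)$. Let $H'$ be an independent copy of the process $H$.

A random operator between these spaces is *covariant* if its norm is bounded by a constant, its matrix entries are measurable functions of $(H,H')$, and shifting $(H,H')$ shifts both indices. A closed random subspace $\mathcal U$ is covariant if its orthogonal projection $P_{\mathcal U}$ is. Define
$$\tau(A)=\mathbb E\operatorname{tr}A(0,0),\qquad\operatorname{Dim}\mathcal U=\tau(P_{\mathcal U}).$$

Stationarity gives the mass-transport identity
$$\mathbb E\sum_t\phi(0,t)=\mathbb E\sum_t\phi(t,0)\tag{10}$$
for every shift-covariant array $\phi$ that is nonnegative or absolutely summable in expectation. In particular, $\tau(A_1A_2)=\tau(A_2A_1)$.

For $\|A\|\le1$, it follows that $I-(I-A^*A)^k$ and $I-(I-AA^*)^k$ have the same $\tau$. Letting $k\to\infty$ shows that the closures of the ranges of $A^*$ and $A$ are covariant and have the same Dim. If $A$ maps a covariant subspace $\mathcal U$ into another one, $\mathcal U'$, then applying this to $AP_{\mathcal U}$ gives
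$$\operatorname{Dim}\mathcal U-\operatorname{Dim}(\mathcal U\cap\ker A)=\operatorname{Dim}\mathcal U'-\operatorname{Dim}\big(\mathcal U'\cap(A\mathcal U)^\perp\big).\tag{11}$$

Write $\hat c(f)=\sum_tc_te^{-2\pi ift}$, and put
$$\mathcal N=\{c\in\ell_R^2:S(f)\hat c(f)=0\text{ a.e.}\}.$$
Then $\operatorname{tr}P_{\mathcal N}(t,t)=\delta$ for every $t$. For $c\in\ell^1(\mathbb Z;\mathbb C^R)$, put
$$\mathcal V(c)=\mathbb E\Big|\sum_tc_t^*H_t\Big|^2=\int\hat c^*\,d\mu\,\hat c.$$
Call $c$ a *relation* if $\mathcal V(c)=0$. The relations form a closed subspace of $\ell^1$, and all of them belong to $\mathcal N$.

Finally, set $w_t=1/(1+\|H_t\|)$ and $V=w\circ H$. Then $D(V):\ell^2\to\ell_R^2$ is a contraction. Define
$$\mathcal Z=\ker P_{\mathcal N}D(V).$$

### 5.3 The dimension of $\mathcal Z$

**Proposition 4.** $\operatorname{Dim}\mathcal Z\le(1-\delta)^+$.

*Proof.* Let $B=\{t:P_{\mathcal Z}(t,t)>0\}$, the union of the supports of the elements of $\mathcal Z$. Put $p=\mathbb P(0\in B)$ and
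$$\Omega=\{\omega\in\mathcal N:\omega_t^*H_t=0\text{ for all }t\in B\}.$$
Applying (11) to $P_{\mathcal N}D(V):\ell^2(B)\to\mathcal N$ gives
$$\operatorname{Dim}\mathcal Z=p-\delta+\operatorname{Dim}\Omega.\tag{12}$$
We bound $\operatorname{Dim}\Omega$ by showing that, over $B$, it splits into finitely supported pieces.

**Step 1: finite sets.** We claim that almost surely, for every finite nonempty $A\subset\mathbb Z$, the space $\Omega_A(H)$ of Section 3 satisfies
$$\dim\Omega_A(H)\le|A|(\delta-1)^+.\tag{13}$$

Suppose $|A|\ge2$. Let $t=\max A$ and $k=\nu(A)-\nu(A\setminus\{t\})$. There are $k$ relations on $A$ whose coefficients at $t$ are linearly independent. Their Fourier transforms, multiplied by $e^{2\pi ift}$, are polynomials in $e^{2\pi if}$ with independent constant terms. They are therefore independent for all but finitely many $f$. They also lie in $\ker S(f)$ almost everywhere, so $k\le\delta$.

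For singletons $\nu=0$, because $\mathbb EH_0H_0^*$ is nonsingular. By induction, $\nu(A)\le(|A|-1)\delta$, and so $g(A)\le(|A|-1)(\delta-1)$ for every $A$. Lemma 3 now gives (13).

**Step 2: perturbation.** For $s\in\mathbb Z$, define $\zeta^s\in\ell^2$ by $\zeta^s_t=w_t(P_{\mathcal Z}e_s)_t$. We claim that almost surely
$$\overline{\zeta^s}\circ\omega\ \text{ is a relation for all }s\in\mathbb Z\text{ and all }\omega\in\Omega.\tag{14}$$

The process $H^\varepsilon=(H+\varepsilon H')/\sqrt{1+\varepsilon^2}$ has the same law as $H$. For every bounded measurable $\varphi$ with values in a separable Hilbert space,
$$\mathbb E\|\varphi(H^\varepsilon)-\varphi(H)\|^2\to0\qquad(\varepsilon\to0).\tag{15}$$
This is clear for bounded $\varphi$ that are continuous in the product topology. Such functions are dense in $L^2$, and equality of the laws extends (15) to all $\varphi$.

Let $B^\varepsilon$ and $\Omega^\varepsilon$ be the objects $B$ and $\Omega$ built from $H^\varepsilon$. Put
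$$\mathcal Z_\varepsilon=\mathcal Z\cap\ell^2(B^\varepsilon),\qquad\Delta_\varepsilon=P_{\mathcal Z}-P_{\mathcal Z_\varepsilon},$$
where $\mathcal Z$ is still built from $H$. The operator $\Delta_\varepsilon$ is a projection. The space $\mathcal Z_\varepsilon$ is the kernel of the restriction map $\mathcal Z\to\ell^2(B\setminus B^\varepsilon)$. Hence (11) and (15) give
$$\tau(\Delta_\varepsilon)\le\mathbb P(0\in B\setminus B^\varepsilon)\to0.$$

Fix $s$ and a standard basis vector $e$ of $\ell_R^2$. Set
$$z=P_{\mathcal Z}e_s,\qquad z^\varepsilon=P_{\mathcal Z_\varepsilon}e_s,\qquad\omega=P_\Omega e,\qquad\omega^\varepsilon=P_{\Omega^\varepsilon}e.$$
We have $\omega^\varepsilon\in\mathcal N$ and $z^\varepsilon\circ V\perp\mathcal N$. On the support of $z^\varepsilon$ we also have $(\omega_t^\varepsilon)^*(H_t+\varepsilon H'_t)=0$. Therefore
$$0=\sum_tw_tz_t^\varepsilon(\omega_t^\varepsilon)^*H_t=-\varepsilon\sum_tw_tz_t^\varepsilon(\omega_t^\varepsilon)^*H'_t.\tag{16}$$

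By (15), $\mathbb E\|\omega^\varepsilon-\omega\|^2\to0$. By (10) and $0\le\Delta_\varepsilon(0,0)\le1$,
$$\begin{aligned}\mathbb E\|(z-z^\varepsilon)\circ H'\|^2&=\mathbb E\sum_t|\Delta_\varepsilon(t,0)|^2\|H'_t\|^2\\&=\mathbb E\big[\Delta_\varepsilon(0,0)\|H'_0\|^2\big]\le\big(\tau(\Delta_\varepsilon)\,\mathbb E\|H'_0\|^4\big)^{1/2}\to0.\end{aligned}$$
Also $\mathbb E\|z\circ H'\|^2\le1$ by independence. So we may divide (16) by $\varepsilon$ and pass to the limit using Cauchy–Schwarz. This gives
$$\sum_t\zeta_t^s\,\omega_t^*H'_t=0\quad\text{almost surely}.$$

The sequence $\overline{\zeta^s}\circ\omega$ lies in $\ell^1$ and depends only on $H$. Conditioning on $H$ shows that it is almost surely a relation. The countably many vectors $P_\Omega e$ span a dense subspace of $\Omega$, and multiplication by $\overline{\zeta^s}$ is continuous from $\ell_R^2$ to $\ell^1$. This proves (14).

**Step 3: splitting.** Fix a realization satisfying (13) and (14), and let $s\in B$. Then $a=\zeta_s^s>0$. Since $\zeta^s\in\ell^2(B)$, the set $A_s=\{t:\zeta^s_t=a\}$ is a finite subset of $B$ containing $s$.

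By (14), multiplication by $\overline{\zeta^s}$ preserves $\Omega$. Consider the polynomials
$$p_k(x)=(x/a)^k\prod_{a'}\frac{x-a'}{a-a'},$$
where $a'$ runs over the finitely many values of $\overline{\zeta^s}$ with $a'\ne a$ and $|a'|\ge a$. The sequences $p_k(\overline{\zeta^s})$ converge boundedly and pointwise to $1_{A_s}$. So multiplication by $1_{A_s}$ preserves $\Omega$, and hence commutes with $P_\Omega$.

Form the graph on $\mathbb Z$ that joins $t$ and $u$ when $P_\Omega(t,u)\ne0$. We have just shown that the component $A$ of $s$ lies in $A_s$. Multiplication by $1_A$ also commutes with $P_\Omega$. Every $\omega\in1_A\Omega$ equals $a^{-1}\overline{\zeta^s}\circ\omega$, so it is a relation. Thus $1_A\Omega\subseteq\Omega_A(H)$, and (13) gives
$$\sum_{t\in A}\operatorname{tr}P_\Omega(t,t)=\dim1_A\Omega\le|A|(\delta-1)^+.$$

**Step 4: counting.** The finite components of Step 3 partition $B$ covariantly. Let each $s\in B$ distribute the mass $\operatorname{tr}P_\Omega(s,s)$ equally over its component. By (10),
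$$\mathbb E\big[1_{\{0\in B\}}\operatorname{tr}P_\Omega(0,0)\big]\le p(\delta-1)^+.$$
On the event $0\notin B$, use $\operatorname{tr}P_\Omega(0,0)\le\operatorname{tr}P_{\mathcal N}(0,0)=\delta$. Then (12) gives
$$\operatorname{Dim}\mathcal Z\le p-\delta+p(\delta-1)^++(1-p)\delta=p(1-\delta)^+.\qquad∎$$

### 5.4 Achievability

We first show that every $c\in\mathcal N$ is an $\ell^2$-limit of finitely supported sequences $c^{(j)}$ with $\mathcal V(c^{(j)})\to0$.

Choose a version of $\hat c$ that vanishes on a Lebesgue null set carrying the singular part of $\mu$. The bounded functions $u_j=\hat c\,1_{\{\|\hat c\|\le j\}}$ converge to $\hat c$ in $L^2(df)$ and satisfy $\int u_j^*\,d\mu\,u_j=0$. Trigonometric polynomials are dense in $L^2(df+d\operatorname{tr}\mu)$. Approximating $u_j$ to within $1/j$ in that norm gives the required $c^{(j)}$.

For $\eta>0$, define
$$\psi(\eta)=\inf_{c\in\mathcal N}\big(\|e_0-D(V)^*c\|^2+\eta\|c\|^2\big),$$
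$$\psi_k(\eta,\rho)=\min_{\operatorname{supp}c\subseteq[-k,k]}\big(\|e_0-D(V)^*c\|^2+\eta\|c\|^2+\eta\rho\,\mathcal V(c)\big).$$
Both random variables lie in $[0,1]$. The approximation just proved, and the identity $(D(V)^*\mathcal N)^\perp=\mathcal Z$, give the pointwise limits
$$\lim_{k\to\infty}\psi_k(\eta,\rho)\le\psi(\eta),\qquad\lim_{\eta\downarrow0}\psi(\eta)=\|P_{\mathcal Z}e_0\|^2.\tag{17}$$

Let $D_n=D(V_1,\dots,V_n)$ and $G_n=D_n^*(I+\rho K_n)^{-1}D_n$. Since $w_t\le1$,
$$J_n(\rho)\ge\mathbb E\log\det(I+\rho G_n).$$
For $\lambda\ge0$ and $\theta=\lambda/(\lambda+\eta)$, concavity gives
$$\log(1+\rho\lambda)\ge\log(1+\theta\rho\eta)\ge\theta\log(1+\rho\eta).$$
Applying this to the eigenvalues of $G_n$ yields
$$J_n(\rho)\ge\big(n-\mathbb E\operatorname{tr}\eta(\eta I+G_n)^{-1}\big)\log(1+\rho\eta).\tag{18}$$

By completing the square, the $t$-th diagonal entry of $\eta(\eta I+G_n)^{-1}$ equals
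$$\min_{c\in\mathbb C^{nR}}\big(\|e_t-D_n^*c\|^2+\eta\,c^*(I+\rho K_n)c\big).$$
This is always at most $1$. For $k<t\le n-k$, restrict $c$ to $[t-k,t+k]$. Since $c^*K_nc=\mathcal V(c)$, stationarity shows that the entry has mean at most $\mathbb E\psi_k(\eta,\rho)$.

Let $n\to\infty$ and then $k\to\infty$ in (18). By (17),
$$\liminf_{n\to\infty}\frac{J_n(\rho)}n\ge\big(1-\mathbb E\psi(\eta)\big)\log(1+\rho\eta).$$
The coefficient on the right does not depend on $\rho$. Insert this bound in (9), divide by $\log\rho$, and let $\rho\to\infty$ and then $\eta\downarrow0$. By (17) and Proposition 4,
$$\liminf_{\rho\to\infty}\frac{C(\rho)}{\log\rho}\ge1-\operatorname{Dim}\mathcal Z\ge\min\{1,\delta\}.$$
Together with Section 5.1, this proves Theorem 3. ∎
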